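\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Sums of Even Powers and Interlacing]{Sums of Even Powers of Binary Forms\\ and Interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the facial structure of the cone of sums of $k$th powers of real binary forms of degree $d$, for every even $k\ge4$ and every $d$. Once a common factor is removed, a face is either a cone of the same kind, or a polyhedral cone spanned by powers of forms whose roots are real and pairwise interlacing. Two extreme rays span a face if and only if the corresponding forms interlace.

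We also prove that every sum of $k$th powers is a sum of $k$th powers of pairwise interlacing forms. This extends the existence of the Karlin--Shapley representation from squares to all even powers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A real polynomial in one variable is a sum of squares exactly when it is nonnegative. Work of Karlin and Shapley in 1953 led to a finer statement: a positive polynomial is a sum of two squares of polynomials whose roots are real and alternate (see \cite{KaSh,KaSt}). Together with the Markov--Krein theory of moments \cite{KrNu}, this gives a complete picture of the cone of sums of squares and of its dual.

For higher even powers the corresponding theory has been developed mostly for rational functions. By a theorem of Becker \cite{Bec}, a nonzero element of $\RR(t)$ is a sum of $k$th powers if and only if it is nonnegative and its order at each point of the real projective line is divisible by $k$. Polynomials behave differently. A strictly positive polynomial of degree $4d$ need not be a sum of fourth powers of polynomials (see Choi, Lam, Prestel and Reznick \cite{CLPR}). Thus the cone
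\[
\Sigma_{k,d}=\Big\{\sum_i g_i^k \ \Big|\ g_i\in\RR[X,Y] \text{ homogeneous of degree } d\Big\}
\]
has a part of its boundary that real zeros do not account for. The problem is to describe this boundary, and so to explain how a positive form can stop being a sum of $k$th powers.

For $d=1$ the answer is classical \cite{Rez92}. The next case is that of sums of fourth powers of quadratic forms. Reznick \cite{Rez11} studied $\Sigma_{4,2}$ and conjectured a description of it. Kowalczyk and Vill \cite{KoVi} then determined its faces and its algebraic boundary, and disproved the conjecture. To our knowledge, $(k,d)=(4,2)$ is the only case with $k\ge4$ and $d\ge2$ in which the facial structure was known.

In this article we treat all $k$ and $d$ at once. The positive part of the boundary turns out to be governed by interlacing of roots.

\subsection{Brief description of the results}\label{sec:results}

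We use the following data and terminology.
\begin{enumerate}
\item An even integer $k\ge4$ is fixed, and we write $\Sigma_d=\Sigma_{k,d}$. In particular, $\Sigma_0=\RR_{\ge0}$.
\item A nonzero real binary form is \emph{real-rooted} if it is a constant or a product of real linear forms. It is \emph{simple} if, in addition, its roots on the circle $\PP=\PP^1(\RR)$ are distinct.
\item Two forms of the same positive degree \emph{interlace strictly} if they are simple, have no common root, and their roots alternate around $\PP$.
\item Two real-rooted forms of the same degree \emph{interlace} if they are proportional, or if they interlace strictly after division by their greatest common divisor.
\end{enumerate}
There are three main results.

\begin{enumerate}
\item \emph{The faces.}

\begin{thm}\label{thm:faces}
Every nonzero face of $\Sigma_d$ has the form $q^k\Phi$, where $q$ is real-rooted of degree $d-e$ for some $0\le e\le d$, and where either
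\begin{enumerate}
\item[(i)] $\Phi=\Sigma_e$, or
\item[(ii)] $\Phi=\cone(g_1^k,\dots,g_N^k)$ for finitely many forms $g_1,\dots,g_N$ of degree $e$, with $N\ge2$, any two of which interlace strictly.
\end{enumerate}
Every cone $q^k\Sigma_e$ with $q$ real-rooted of degree $d-e$ is a face.
\end{thm}

In particular, suppose that a form without real zeros lies on the boundary of $\Sigma_d$. Then, up to scalars, only finitely many forms occur in all its representations as a sum of $k$th powers, and any two of them interlace strictly.

\item \emph{The extreme rays and the edges.}

\begin{thm}\label{thm:edges}
The extreme rays of $\Sigma_d$ are the rays spanned by $g^k$ with $g$ real-rooted. If $g$ and $h$ are real-rooted and not proportional, then $\cone(g^k,h^k)$ is a face of $\Sigma_d$ if and only if $g$ and $h$ interlace.
\end{thm}

\item \emph{Interlacing representations.}

\begin{thm}\label{thm:rep}
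Every nonzero element of $\Sigma_d$ is a sum of at most $kd+1$ $k$th powers of real-rooted forms, any two of which interlace.
\end{thm}

For an interior point of the cone one can also prescribe a root of one of the summands (Theorem~\ref{thm:canonical}).
\end{enumerate}

For $N\ge3$ the interlacing condition in (ii) is necessary but not sufficient, as one sees already for $d=1$. We do not determine which interlacing families with three or more members span faces, nor whether the faces of type (ii) are always simplicial.

The proofs are elementary. Given a linear functional $\alpha$ that is nonnegative on $\Sigma_d$, we minimize $\alpha(g^k)$ over the forms $g$ that have a root at a given point $x$ and slope one there. The main step is to show that, as $x$ travels around the circle, all the other roots of every minimizer travel in the same direction.

Several ingredients have classical sources. When $\alpha$ is a positive measure, problems of this type arise in the quadrature formulas of Tur\'an \cite{Tur}, and interlacing theorems for $L^p$-extremal functions were proved by Pinkus and Ziegler \cite{PiZi}. Those problems are convex. Ours is not, and its minimizers can be nonunique and can jump. The idea that the sign of a mixed derivative forces minimizers to be ordered is familiar from the work of Aubry and Le Daeron \cite{AuLD} and of Topkis \cite{Top}. Here that sign comes from a form of the Euler--Poisson--Darboux equation (see \cite{Car}). Finally, we obtain Theorem~\ref{thm:rep} by maximizing the weight placed at one point, which is how canonical representations are obtained in \cite{KrNu}.

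\section{Brief Review of the Classical Cases}

We first fix notation and recall the two cases that serve as models.

\subsection{Notation and convexity}\label{sec:notation}

Let $S_n$ be the space of real binary forms of degree $n$. We view a form $p$ as the function $p(\theta)=p(\cos\theta,\sin\theta)$ and identify $\PP$ with $\RR/\pi\ZZ$. The linear form with a root at $x$ is
\[
\ell_x(\theta)=\sin(\theta-x).
\]
A choice of affine coordinate $t$ on $\PP$ also identifies $S_n$ with the polynomials in $t$ of degree at most $n$.

The cone $\Sigma_d\subset S_{kd}$ is generated by the compact set of powers $g^k$ with $\int_0^\pi g^k\,d\theta=1$, so it is closed. It contains all $\ell_x^{kd}$, and these span $S_{kd}$, so it has nonempty interior.

A \emph{face} is a convex subcone $F$ with the property that $p_1,p_2\in\Sigma_d$ and $p_1+p_2\in F$ imply $p_1,p_2\in F$. We use the following standard facts.
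\begin{itemize}
\item A face of a face is a face.
\item Each point of the cone lies in the relative interior of exactly one face.
\item Each boundary point, and each proper face, lies in the kernel of a nonzero linear functional that is nonnegative on the cone.
\end{itemize}

\subsection{Squares and powers of linear forms}

The cone $\Sigma_{2,d}$ consists of all nonnegative forms. Its nonzero faces are the cones $q^2\Sigma_{2,e}$ with $q$ real-rooted. So for squares only faces of type (i) occur.

The cone $\Sigma_{k,1}$ is dual to the cone of nonnegative forms of degree $k$. Its proper nonzero faces are spanned by the $k$th powers of at most $k/2$ pairwise nonproportional linear forms \cite{Rez92}. Those of dimension at least two are of type (ii). The interlacing condition is invisible here, because any two nonproportional linear forms interlace strictly.

\section{Positive Functionals}

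\subsection{Definitions}

From now on $d\ge1$.

\begin{defn}
A \emph{positive functional of degree $d$} is a linear map $\alpha\colon S_{kd}\to\RR$ such that $\alpha(g^k)\ge0$ for all $g\in S_d$. A \emph{zero} of $\alpha$ is a nonzero $g\in S_d$ with $\alpha(g^k)=0$. Zeros are counted up to scalar multiples.
\end{defn}

The face $\Sigma_d\cap\ker\alpha$ is spanned by the $k$th powers of the zeros of $\alpha$.

\begin{defn}
A positive functional of degree $d$ is \emph{degenerate} if it has the form
\[
\alpha(p)=c_1p(x_1)+\dots+c_mp(x_m),\qquad 0\le m<d,
\]
with distinct $x_i\in\PP$ and $c_i>0$. Otherwise it is \emph{regular}.
\end{defn}

\begin{rem}\label{rem:degenerate}
The zeros of this degenerate functional are the nonzero multiples of $q=\ell_{x_1}\cdots\ell_{x_m}$, so it cuts out the face $q^k\Sigma_{d-m}$. Since $m<d$, for any given point of $\PP$ there is a zero that vanishes to order exactly one at that point.
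\end{rem}

\subsection{The zeros of a regular functional}

We write $[t^j]p$ for the coefficient of $t^j$ in a polynomial $p$.

\begin{lem}\label{lem:sign}
Let $m\ge2$ and $0<j<km$. Then $[t^j]q^k$ takes both signs as $q$ runs over the monic real polynomials of degree $m$.
\end{lem}

\begin{proof}
Let $p$ be a polynomial with only real roots, at least two of them distinct. By Rolle's theorem and a count of multiplicities, $p'$ has only real roots, and one of them has multiplicity one. If $\deg p'\ge2$, it follows that $p'$ again has at least two distinct roots.

Now fix a monic $q_0$ of degree $m$ with $m$ distinct real roots. By induction on $j$, the $j$th derivative of $q_0^k$ has a real root of multiplicity one, so it changes sign. For $q(t)=q_0(t+b)$, the value of that derivative at $b$ is $j!\,[t^j]q^k$.
\end{proof}

\begin{pro}\label{pro:local}
Let $\alpha$ be a regular positive functional of degree $d$.
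\begin{enumerate}
\item Every zero of $\alpha$ is simple.
\item Suppose that $\prod_{i=1}^d(t-r_i)$ is a zero, written in some affine coordinate $t$. Then there are even integers $n_i\ge2$ and polynomials $U_i$, with $U_i(r)>0$, such that
\begin{equation}\label{eq:local}
\alpha\Big(\prod_{i=1}^d(t-\rho_i)^k\Big)=\sum_{i=1}^d(\rho_i-r_i)^{n_i}\,U_i(\rho)\qquad\text{for all }\rho\in\RR^d.
\end{equation}
\item The functional $\alpha$ has only finitely many zeros.
\end{enumerate}
\end{pro}

\begin{proof}
Suppose that a zero has the form $Qg_1$, with $Q$ a positive definite quadratic form. In coordinates where $Q=X^2+Y^2$, rotation invariance shows that $\int_0^\pi\ell_x^{2k}\,dx$ is a positive multiple of $Q^k$. Hence $\ell_x^2g_1$ is a zero for every $x$. Repeating this, we obtain a real-rooted zero with a multiple root. So it is enough to prove (1) for real-rooted zeros.

Let $g$ be a real-rooted zero, and choose $t$ so that $g$ has no root at infinity. We may assume that $g=\prod_i(t-r_i)^{m_i}$, with the $r_i$ distinct. The function $h\mapsto\alpha(h^k)$ has a minimum at $g$, so $\alpha$ vanishes on $g^{k-1}S_d$. Thus $\alpha$ factors through $\RR[t]/(g^{k-1})$. By the Chinese remainder theorem,
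\[
\alpha=\sum_i\alpha_i,
\]
where $\alpha_i(p)$ is a linear combination of the Taylor coefficients of $p$ at $r_i$ of orders less than $(k-1)m_i$. When $\alpha_i\ne0$, let $j_i$ be the highest order that occurs, and let $c_i\ne0$ be its coefficient.

We test $\alpha_i$ by moving roots near $r_i$. Suppose that $\alpha_i\ne0$, that $m\ge m_i$, and that $g_1$ is a polynomial of degree $d-m$ such that
\begin{equation}\label{eq:test}
g_1(r_i)\ne0,\qquad \alpha_l(g_1^kp)=0\ \text{ for all } l\ne i \text{ and all } p.
\end{equation}
For $q$ monic of degree $m$, put $g_\ve=g_1(t)\,\ve^mq((t-r_i)/\ve)$. As $\ve\downarrow0$,
\[
0\le\alpha(g_\ve^k)=\alpha_i(g_\ve^k)=\ve^{km-j_i}\Big(c_i\,g_1(r_i)^k\,[t^{j_i}]q^k+O(\ve)\Big).
\]
Therefore $c_i\,[t^{j_i}]q^k\ge0$ for every such $q$. Since $j_i<km$, there are two conclusions.
\begin{enumerate}
\item[(a)] If $m\ge2$, then $j_i=0$ and $c_i>0$, by Lemma~\ref{lem:sign}.
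\item[(b)] If $m=1$, then $j_i$ is even and $c_i>0$, because $[t^j](t+b)^k=\binom kj b^{k-j}$.
\end{enumerate}

The polynomial $g_1=g/(t-r_i)^{m_i}$ always satisfies \eqref{eq:test}. So by (a), at a multiple root $r_i$ the functional $\alpha_i$ is a nonnegative multiple of evaluation at $r_i$.

Suppose now that there is an index $l$ with $m_l\ge2$ or $\alpha_l=0$. Let $i$ be any index with $m_i=1$ and $\alpha_i\ne0$. Then $i\ne l$, and $g_1=g/\big((t-r_i)(t-r_l)\big)$ satisfies \eqref{eq:test} with $m=2$. Indeed, either $\alpha_l=0$, or $\alpha_l$ is a multiple of evaluation at a root of $g_1$. By (a), $\alpha_i$ is a positive multiple of an evaluation as well. Hence $\alpha$ is a positive combination of fewer than $d$ evaluations, contrary to regularity.

So all $m_i=1$ and all $\alpha_i\ne0$, which proves (1). By (b), each $n_i=k-j_i$ is even, and $n_i\ge2$ because $j_i<k-1$. Expand $(t-\rho_i)^k$ in powers of $t-r_i$. Only the powers up to $j_i$ contribute to $\alpha_i$, so
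\[
\alpha_i\Big(\prod_l(t-\rho_l)^k\Big)=(\rho_i-r_i)^{n_i}U_i(\rho),\qquad U_i(r)=\binom k{j_i}c_i\prod_{l\ne i}(r_i-r_l)^k>0.
\]
This proves (2).

Every form near a simple form is simple, so \eqref{eq:local} shows that the zeros of $\alpha$ are isolated in the projective space of $S_d$. They form a closed subset of this compact space, which proves (3).
\end{proof}

\section{Extremal Forms}

Throughout this section $\alpha$ is a regular positive functional of degree $d$.

\subsection{The minimization problem}

For $x\in\RR$ define
\begin{equation}\label{eq:lambda}
\lambda(x)=\inf\left\{\frac{\alpha(\ell_x^kh^k)}{h(x)^k}\ \middle|\ h\in S_{d-1},\ h(x)\ne0\right\}.
\end{equation}
If $g=\ell_xh$, then $h(x)$ is the derivative $g'(x)$ with respect to $\theta$.

\begin{defn}
A form $\ell_xh$ is \emph{extremal at $x$} if $h$ attains the infimum in \eqref{eq:lambda}.
\end{defn}

A zero of $\alpha$ is simple, so it is extremal at each of its roots.

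\begin{lem}\label{lem:extremal}
Extremal forms exist at every $x$, and they are simple. If $g_\nu$ is extremal at $x_\nu$, with $x_\nu\to x$ and $g_\nu\to g\ne0$, then $g$ is extremal at $x$. For $d\ge2$, the formula
\[
\beta_x(p)=\alpha(\ell_x^kp)-\lambda(x)\,p(x)
\]
defines a regular positive functional of degree $d-1$, and $h$ is a zero of $\beta_x$ if and only if $\ell_xh$ is extremal at $x$.
\end{lem}

\begin{proof}
For $h\ne0$, the numerator and the denominator in \eqref{eq:lambda} cannot both vanish, since $\ell_xh$ would then be a zero of $\alpha$ with a multiple root. So the quotient is a continuous function of $x$ and of the class of $h$ in projective space, with values in $[0,\infty]$. Projective space is compact. Hence the infimum is attained, $\lambda$ is finite and continuous, and limits of minimizers are minimizers.

For $d=1$ nothing more is needed. For $d\ge2$, the functional $\beta_x$ is positive by the definition of $\lambda$. By the previous paragraph, no zero of $\beta_x$ vanishes at $x$. Therefore its zeros are exactly the minimizers, and it is regular by Remark~\ref{rem:degenerate}. Proposition~\ref{pro:local} shows that each minimizer $h$ is simple. Since $h(x)\ne0$, so is $\ell_xh$.
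\end{proof}

For $d\ge2$ put $n=d-1$. Up to a scalar, a form that is extremal at $x$ is determined by the vector $(r_1<\dots<r_n)$ of its roots in the interval $(x,x+\pi)$. Let $M(x)\subset\RR^n$ be the set of these vectors. It is finite and nonempty. By Lemma~\ref{lem:extremal}, if $y_\nu\to x$ and $r^\nu\in M(y_\nu)$, then a subsequence of $(r^\nu)$ converges to a point of $M(x)$.

We write $r\prec r'$ if $r_l<r'_l$ for all $l$. For sets $M$ and $M'$, we write $M\prec M'$ if $r\prec r'$ for all $r\in M$ and $r'\in M'$.

\subsection{Two differential identities}\label{sec:chart}

Let $d\ge2$ and fix $x$. We use the coordinate
\[
t=-\cot(\theta-x),
\]
which increases from $-\infty$ to $\infty$ on $(x,x+\pi)$. We identify $p\in S_e$ with the polynomial $p/\ell_x^e$. For $y$ near $x$ put $s=\tan(y-x)$, so that $\ell_y$ becomes $\cos(y-x)(1+st)$.

For $\rho\in\RR^n$ let $h_\rho=\prod_{l=1}^n(t-\rho_l)\in S_n$. Its value at $\theta=y$ is $\pm\cos^n(y-x)\prod_l(1+s\rho_l)$. Thus, up to a positive factor depending only on $y$, the quotient that defines $\lambda(y)$ is
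\[
u(s,\rho)=\alpha(G),\qquad G=(1+st)^k\prod_{l=1}^n\left(\frac{t-\rho_l}{1+s\rho_l}\right)^k.
\]
This function is nonnegative, and it is smooth for bounded $\rho$ and small $s$. Put
\[
P(\rho)=\alpha(h_\rho^k),\qquad F(\rho)=\alpha(t\,h_\rho^k),\qquad B(\rho)=P(\rho)-\lambda(x)=\beta_x(h_\rho^k)\ge0,
\]
where the arguments of $\alpha$ are regarded as polynomials of degree at most $kd$. Then
\begin{equation}\label{eq:us}
u(0,\rho)=P(\rho),\qquad \partial_su(0,\rho)=k\Big(F(\rho)-P(\rho)\sum_l\rho_l\Big).
\end{equation}

\begin{lem}
Write $\partial_l=\partial/\partial\rho_l$ and $E_l=\prod_{j\ne l}(1+s\rho_j)^k$. Then
\begin{align}
\partial_lF&=\partial_l(\rho_lB)-B-kP,\label{eq:first}\\
\partial_s\big(E_l\,\partial_lu\big)&=-\frac{k(k+1)}{(1+s\rho_l)^2}\,E_l\,u.\label{eq:second}
\end{align}
\end{lem}

\begin{proof}
We have $(t-\rho_l)\,\partial_lh_\rho^k=-kh_\rho^k$. Applying $\alpha$ gives $\partial_lF=\rho_l\partial_lP-kP$. This is \eqref{eq:first}, since $\partial_lP=\partial_lB$.

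As a function of $s$ and $\rho_l$, the product $E_lG$ is a constant multiple of $H^k$, where
\[
H=\frac{(1+st)(t-\rho_l)}{1+s\rho_l}.
\]
Direct differentiation gives
\[
\partial_s\log H=\frac{t-\rho_l}{(1+st)(1+s\rho_l)},\qquad
\partial_l\log H=-\frac{1+st}{(t-\rho_l)(1+s\rho_l)},
\]
and $\partial_s\partial_l\log H=-(1+s\rho_l)^{-2}$. Hence
\[
\partial_s\partial_lH^k=-(k^2+k)(1+s\rho_l)^{-2}H^k.
\]
Applying $\alpha$ gives \eqref{eq:second}, because $E_l$ does not involve $\rho_l$.
\end{proof}

\subsection{Monotonicity}

The first identity controls the direction in which minimizers jump. The second controls their motion between jumps.

\begin{pro}\label{pro:monotone}
Let $d\ge2$. Assume that, for every regular positive functional of degree $d-1$, any two nonproportional zeros interlace strictly. Then $M(x)\prec M(y)$ for all real $x<y$.
\end{pro}

\begin{proof}
Fix $x$. We first show that $M(x)\prec M(y)$ for all $y>x$ close enough to $x$. For such $y$ the set $M(y)$ lies close to $M(x)$. So we may express all roots in the coordinate $t$ of Section~\ref{sec:chart}, which preserves their order.

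\smallskip
\emph{Step 1: comparing the elements of $M(x)$.} Let $r$ and $r'$ be distinct elements of $M(x)$. They are the root vectors of two zeros of $\beta_x$. By the hypothesis, after exchanging them if necessary,
\[
r_1<r'_1<r_2<r'_2<\dots<r_n<r'_n.
\]
In particular, $\prec$ orders $M(x)$ totally. We claim that
\begin{equation}\label{eq:select}
\partial_su(0,r')<\partial_su(0,r).
\end{equation}

Put $r^{(l)}=(r'_1,\dots,r'_l,r_{l+1},\dots,r_n)$, and let $\gamma_l$ be the segment from $r^{(l-1)}$ to $r^{(l)}$. Integrate \eqref{eq:first} along $\gamma_l$ and sum over $l$. Since $B(r)=B(r')=0$, the result is
\[
F(r')-F(r)=\sum_{l=1}^{n-1}(r'_l-r_{l+1})\,B(r^{(l)})-\sum_{l=1}^n\int_{\gamma_l}(B+kP)\,d\rho_l.
\]
Each term of the first sum is nonpositive. Each integral is positive, because $P\ge B\ge0$ and $B$ has only finitely many zeros. Hence $F(r')<F(r)$. Moreover, $P(r)=P(r')=\lambda(x)\ge0$ and $\sum r'_l>\sum r_l$. Now \eqref{eq:select} follows from \eqref{eq:us}.

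\smallskip
\emph{Step 2: only the largest element is a limit from the right.} Let $r^+$ be the largest element of $M(x)$. Suppose that $y_\nu\downarrow x$ and that $\rho^\nu\in M(y_\nu)$ converges to $r\in M(x)$. Put $s_\nu=\tan(y_\nu-x)$. Minimality at $y_\nu$ and at $x$ gives
\[
u(s_\nu,\rho^\nu)\le u(s_\nu,r^+),\qquad u(0,\rho^\nu)\ge u(0,r^+).
\]
Subtract, divide by $s_\nu$, and pass to the limit. We get $\partial_su(0,r)\le\partial_su(0,r^+)$, so $r=r^+$ by \eqref{eq:select}. Thus all points of $M(y)$ tend to $r^+$ as $y\downarrow x$.

\smallskip
\emph{Step 3: every root moves forward.} Let $\rho\in M(y)$, and put $s=\tan(y-x)$ and $w=\rho-r^+$. The estimates below refer to the limit $y\downarrow x$, in which $s\to0$ and $w\to0$.

Since $\rho$ is a local minimum of $u(s,\cdot)$, we have $\partial_lu(s,\rho)=0$. Integrating \eqref{eq:second} from $0$ to $s$, with $\rho$ fixed, gives
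\[
\partial_lB(\rho)=\partial_lu(0,\rho)=k(k+1)\int_0^s\frac{E_l(\sigma,\rho)}{(1+\sigma\rho_l)^2}\,u(\sigma,\rho)\,d\sigma .
\]
Put
\[
\tau=k(k+1)\int_0^su(\sigma,\rho)\,d\sigma.
\]
This number is positive, because $\alpha$ has only finitely many zeros. The weight $E_l/(1+\sigma\rho_l)^2$ tends to $1$ uniformly, and $u\ge0$, so
\begin{equation}\label{eq:grad1}
\partial_lB(\rho)=(1+o(1))\,\tau\qquad\text{for every } l.
\end{equation}

On the other hand, Proposition~\ref{pro:local}(2), applied to $\beta_x$ at $r^+$, gives $B(\rho)=\sum_jw_j^{n_j}U_j(\rho)$. With $W=\sum_j|w_j|^{n_j-1}$, this yields
\begin{equation}\label{eq:grad2}
\partial_lB(\rho)=n_l\,U_l(r^+)\,w_l^{\,n_l-1}+o(W).
\end{equation}
The constants $n_lU_l(r^+)$ are positive. Comparing \eqref{eq:grad1} with \eqref{eq:grad2} and summing absolute values over $l$, we find that $W=O(\tau)+o(W)$, and hence $W=O(\tau)$. Therefore
\[
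n_l\,U_l(r^+)\,w_l^{\,n_l-1}=(1+o(1))\,\tau>0
\]
for $y$ close to $x$. As $n_l-1$ is odd, $w_l>0$. So $r^+\prec\rho$, and $M(x)\prec M(y)$.

\smallskip
\emph{Step 4: from local to global.} Apply what we have proved to the functional obtained from $\alpha$ by the reflection $\theta\mapsto-\theta$. It shows that $M(y)\prec M(x)$ for all $y<x$ close enough to $x$. Both local statements hold at every real $x$. The relation $\prec$ is transitive on nonempty sets.

Given $x$, let $z>x$ be the supremum of the numbers $z'$ such that $M(x)\prec M(y)$ for all $y\in(x,z')$. If $z$ were finite, then for $y$ slightly below $z$ and all $y'$ slightly above $z$ we would have
\[
M(x)\prec M(y)\prec M(z)\prec M(y').
\]
This contradicts the choice of $z$, so $z=\infty$.
\end{proof}

\subsection{Interlacing}

\begin{thm}\label{thm:interlace}
Let $\alpha$ be a regular positive functional of degree $d$.
\begin{enumerate}
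\item If $g$ is a zero of $\alpha$ and $g(y)\ne0$, then every form that is extremal at $y$ interlaces $g$ strictly.
\item Any two nonproportional zeros of $\alpha$ interlace strictly.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $d$. Both statements are clear for $d=1$. For $d\ge2$, statement (2) in degree $d-1$ allows us to use Proposition~\ref{pro:monotone}.

List the real roots of the function $g(\theta)$ as an increasing sequence $(a_i)_{i\in\ZZ}$, so that $a_{i+d}=a_i+\pi$. Choose the numbering so that $a_0<y<a_1$. The form $g$ is extremal at both $a_0$ and $a_1$, that is,
\[
(a_1,\dots,a_{d-1})\in M(a_0),\qquad (a_2,\dots,a_d)\in M(a_1).
\]
By Proposition~\ref{pro:monotone}, every $r\in M(y)$ satisfies $a_l<r_l<a_{l+1}$ for $1\le l\le d-1$. Together with $a_0<y<a_1$, this is (1).

Let $h$ be a zero that is not proportional to $g$. Both forms are simple, so some root $y$ of $h$ is not a root of $g$. The form $h$ is extremal at $y$, and (2) follows from (1).
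\end{proof}

\section{Properties of the Cone}

\subsection{Faces}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
If $\sum g_i^k$ vanishes at $x\in\PP$, then $\ell_x$ divides every $g_i$. Hence $\ell_x^k\Sigma_{d-1}$ is a face of $\Sigma_d$. By iteration, so is $q^k\Sigma_e$ for every real-rooted $q$ of degree $d-e$.

We prove the first assertion by induction on $d$, the case $d=0$ being trivial. Let $\Psi$ be a nonzero face. If $\Psi=\Sigma_d$, it is of type (i). Otherwise $\Psi$ is a face of $\Sigma_d\cap\ker\alpha$ for some positive functional $\alpha\ne0$.

If $\alpha$ is degenerate, then $\Sigma_d\cap\ker\alpha=q^k\Sigma_{d-m}$ with $q$ real-rooted of degree $m\ge1$, and the induction hypothesis applies.

If $\alpha$ is regular, then $\Sigma_d\cap\ker\alpha$ is spanned by the $k$th powers of finitely many simple forms, by Proposition~\ref{pro:local}. Any two of them interlace strictly, by Theorem~\ref{thm:interlace}. The face $\Psi$ is spanned by a subset of these powers. If the subset consists of a single power $g^k$, then $\Psi=g^k\Sigma_0$ is of type (i). Otherwise it is of type (ii).
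\end{proof}

\begin{rem}
The face $q^k\Sigma_e$ is exposed if and only if $q$ is simple. If $q$ is simple, the sum of the evaluations at its roots exposes the face. If it is not, a positive functional vanishing on the face has a zero with a multiple root. That functional is then degenerate, and it cuts out a strictly larger face.
\end{rem}

\subsection{Edges}

For an interlacing pair we can write down a supporting functional explicitly.

\begin{pro}\label{pro:pair}
If $g,h\in S_d$ interlace strictly, there is a positive functional whose only zeros are $g$ and $h$.
\end{pro}

\begin{proof}
Choose an affine coordinate $t$ in which the roots $b_1,\dots,b_d$ of $h$ are finite. Let $w_i=g(b_i)/h'(b_i)$ be the residue of $g/h$ at $b_i$. By strict interlacing, the $w_i$ are nonzero and all have the same sign.

The function $z=h/g$ is a local coordinate at each $b_i$, with $dt/dz=w_i$ there. For $p\in S_{kd}$, let $\alpha(p)$ be the sum over $i$ of the coefficient of $z^2$ in the expansion of $p/g^k$ at $b_i$.

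Let $q\in S_d$, and write $q/g=c_i+a_iz+e_iz^2+\cdots$ at $b_i$. Then
\[
\alpha(q^k)=\binom k2\sum_ic_i^{k-2}a_i^2+k\sum_ic_i^{k-1}e_i.
\]
The residue of $q/h$ at $b_j$ is $c_jw_j$. So, near $b_i$,
\[
a_i+e_iz+\dots=\frac{q-c_ig}{h}=\text{constant}+\sum_{j\ne i}\frac{(c_j-c_i)\,w_j}{t-b_j}.
\]
Differentiating with respect to $z$ at $b_i$ gives
\[
e_i=\sum_{j\ne i}\frac{w_iw_j}{(b_i-b_j)^2}\,(c_i-c_j).
\]
Consequently
\begin{equation}\label{eq:pair}
\alpha(q^k)=\binom k2\sum_ic_i^{k-2}a_i^2+k\sum_{i<j}\frac{w_iw_j}{(b_i-b_j)^2}\,\big(c_i^{k-1}-c_j^{k-1}\big)(c_i-c_j).
\end{equation}
Since $k$ is even, every term is nonnegative, and $\alpha$ is positive.

The second sum in \eqref{eq:pair} vanishes exactly when all the $c_i$ have a common value $c$. This happens exactly when $q=cg+ah$ for some $a\in\RR$. In that case $\alpha(q^k)=d\binom k2c^{k-2}a^2$. As $k\ge4$, this is zero if and only if $c=0$ or $a=0$.
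\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
A face of type (i) has dimension $ke+1$, and a face of type (ii) has dimension at least two. So the one-dimensional faces are exactly the cones $g^k\Sigma_0$ with $g$ real-rooted.

Let $g$ and $h$ be real-rooted and not proportional. If $\cone(g^k,h^k)$ is a face, then it has dimension two, so it is of type (ii). Its extreme rays are spanned by two of the generators $(qg_i)^k$, and therefore $g$ and $h$ interlace.

Conversely, let $g=qg_1$ and $h=qh_1$, where $q$ is real-rooted and $g_1,h_1\in S_e$ interlace strictly. By Proposition~\ref{pro:pair}, $\cone(g_1^k,h_1^k)$ is a face of $\Sigma_e$. Hence $\cone(g^k,h^k)$ is a face of the face $q^k\Sigma_e$.
\end{proof}

\begin{cor}\label{cor:two}
Let $g,h\in S_d$ be nonzero forms with no common real root.
\begin{enumerate}
\item If $g$ and $h$ interlace strictly, then $g^k+h^k$ lies on the boundary of $\Sigma_d$. In every representation $g^k+h^k=\sum q_i^k$, each $q_i$ is a scalar multiple of $g$ or of $h$.
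\item Otherwise $g^k+h^k$ lies in the interior of $\Sigma_d$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Proposition~\ref{pro:pair}. For (2), suppose that a positive functional $\alpha\ne0$ vanishes on $g^k+h^k$. This form has no real zero, so $\alpha$ is regular. Then $g$ and $h$ are simple. They are not proportional, since they have no common root. By Theorem~\ref{thm:interlace} they interlace strictly, contrary to assumption.
\end{proof}

\subsection{Interlacing representations}

Fix $x\in\RR$. The \emph{weight at $x$} of a representation $f=\sum_ig_i^k$, with all $g_i\in S_d$ nonzero, is the number
\[
\sum_{i\,:\,g_i(x)=0}g_i'(x)^k,
\]
where the derivative is taken with respect to $\theta$.

\begin{thm}\label{thm:canonical}
Let $f$ be an interior point of $\Sigma_d$. Among the representations of $f$, the weight at $x$ attains a maximum, and this maximum is positive. In any representation of maximal weight the forms $g_i$ are simple, and any two of them interlace. Two nonproportional $g_i$ have no common root other than $x$.
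\end{thm}

\begin{proof}
Let $\widehat\Sigma\subset S_{kd}\times\RR$ be the cone generated by the pairs $(g^k,0)$ for all $g\in S_d$, together with the pairs $(g^k,g'(x)^k)$ for $g(x)=0$. As in Section~\ref{sec:notation}, it has a compact base on which $\int_0^\pi p\,d\theta=1$, where $p$ is the first coordinate. Therefore
\[
m(p)=\max\{c\mid(p,c)\in\widehat\Sigma\}
\]
is a well-defined function on $\Sigma_d$. It is nonnegative, concave and positively homogeneous, and $m(p)$ is the largest weight of a representation of $p$. We have $m(f)>0$, because a small multiple of any $k$th power can be subtracted from $f$ without leaving $\Sigma_d$.

A concave function has a supporting affine function at each interior point of its domain. By homogeneity the supporting function at $f$ is linear. So there is a linear functional $\alpha$ with $\alpha\ge m$ on $\Sigma_d$ and $\alpha(f)=m(f)$. It is positive, and
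\begin{equation}\label{eq:dominate}
\alpha(g^k)\ge g'(x)^k\qquad\text{whenever } g(x)=0.
\end{equation}
By Remark~\ref{rem:degenerate}, $\alpha$ is regular. By \eqref{eq:dominate}, its function $\lambda$ satisfies $\lambda(x)\ge1$.

Let $f=\sum g_i^k$ have maximal weight. Then
\[
\sum_i\alpha(g_i^k)=\alpha(f)=\sum_{i\,:\,g_i(x)=0}g_i'(x)^k.
\]
Hence each $g_i$ with $g_i(x)\ne0$ is a zero of $\alpha$, and each $g_i$ with $g_i(x)=0$ gives equality in \eqref{eq:dominate}. In the second case $g_i'(x)\ne0$, since zeros of $\alpha$ are simple, and so $g_i$ is extremal at $x$. In particular, all the $g_i$ are simple.

Consider two nonproportional $g_i$. If at least one of them is nonzero at $x$, they interlace strictly by Theorem~\ref{thm:interlace}. If both vanish at $x$, then $d\ge2$, and their quotients by $\ell_x$ are zeros of the regular functional $\beta_x$. These quotients interlace strictly by the same theorem.
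\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
A nonzero $f\in\Sigma_d$ lies in the relative interior of a face $q^k\Phi$ as in Theorem~\ref{thm:faces}. We claim that $f/q^k$ is a sum of $k$th powers of pairwise interlacing real-rooted forms. This is immediate if $\Phi$ is of type (ii) or if $\Phi=\Sigma_0$. If $\Phi=\Sigma_e$ with $e\ge1$, it follows from Theorem~\ref{thm:canonical}.

Multiplication by $q$ preserves real-rootedness and interlacing, so $f$ has such a representation too. By Carath\'eodory's theorem for cones, $f$ is a positive combination of at most $kd+1$ of its summands.
\end{proof}

\section{Examples}

We close with some forms whose position in the cone can be read off from their roots.

\subsection{Boundary points}

Suppose that $g$ and $h$ interlace strictly, and that $q\in S_d$ is not a scalar multiple of either. By Corollary~\ref{cor:two}, the form
\begin{equation}\label{eq:outside}
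g^k+h^k-\ve q^k
\end{equation}
is not a sum of $k$th powers for any $\ve>0$, although it is strictly positive for small $\ve$.

\begin{exa}
Let $k=4$ and $a=\sqrt{2/3}$. The forms $X^2\pm aXY-Y^2$ interlace strictly, and
\[
\tfrac12(X^2+aXY-Y^2)^4+\tfrac12(X^2-aXY-Y^2)^4=X^8-\tfrac{14}9X^4Y^4+Y^8.
\]
Taking $q=XY$ in \eqref{eq:outside}, we see that $X^8+cX^4Y^4+Y^8$ is a sum of fourth powers if and only if $c\ge-14/9$. This recovers a known threshold (see \cite{Rez11}).
\end{exa}

\begin{exa}
Let $p_d$ and $p_{d-1}$ be consecutive orthogonal polynomials for a positive measure on $\RR$ with infinite support. Regard both as forms of degree $d$, so that $p_{d-1}$ has a root at infinity. They interlace strictly. Hence, for every even $k\ge4$, the only polynomials that occur in a representation of $p_d^k+p_{d-1}^k$ as a sum of $k$th powers are scalar multiples of $p_d$ and $p_{d-1}$. For squares, by contrast, one can apply any rotation to the pair.
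\end{exa}

\subsection{Interior points}

\begin{exa}
By Corollary~\ref{cor:two}, the form $X^{kd}+Y^{kd}$ is on the boundary of $\Sigma_d$ for $d=1$, and in the interior for every $d\ge2$. Simple roots do not suffice to reach the boundary. The form
\[
(X^2-Y^2)^k+(X^2-4Y^2)^k
\]
is an interior point of $\Sigma_2$, because the two pairs of roots are nested.
\end{exa}

\begin{exa}
Let $f_1=\sum g_i^k\in\Sigma_{d_1}$ and $f_2=\sum h_j^k\in\Sigma_{d_2}$ have no real zeros, where $d_1,d_2\ge1$ and all summands are nonzero. Then $f_1f_2$ is an interior point of $\Sigma_{d_1+d_2}$, even when both factors are boundary points.

Indeed, otherwise all the products $g_ih_j$ would be zeros of one regular functional. The $g_i$ and $h_j$ would then be real-rooted. Since $f_1$ has no real zero, two of the $g_i$, say $g_1$ and $g_2$, are not proportional. The zeros $g_1h_1$ and $g_2h_1$ then have a common root, contrary to Theorem~\ref{thm:interlace}.
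\end{exa}

\end{document}
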